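\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\hdd}{\dim_{\rm H}}
\newcommand{\pkd}{\dim_{\rm P}}
\newcommand{\ubd}{\overline{\dim}_{\rm B}}
\newcommand{\lbd}{\underline{\dim}_{\rm B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Dimension in higher-dimensional random geometry\\ of matrix cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random homeomorphisms $f$ of $\R^n$ obtained by composing independent diffeomorphisms on a geometric sequence of scales. They are $n$-dimensional counterparts of the multiplicative cascade function, with non-commuting matrices in place of scalar weights. Under a non-degeneracy condition, satisfied by all isotropic models, we prove a KPZ formula for the Hausdorff dimension of $f(E)$ for every Borel set $E$. In the isotropic case the same formula governs the codimensions of preimages. For log-normal cascades it is piecewise quadratic, with corners at the integers. For bounded isotropic cascades we also determine the box-counting and packing dimensions of the image of an arbitrary compact set.
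\end{abstract}

\section{Introduction}

Mandelbrot \cite{Ma} introduced multiplicative cascades to describe dissipation in turbulence, and Kahane and Peyri\`ere \cite{KP} established their basic theory. If $f$ is the distribution function of a dyadic cascade with weight $W$, then $|f(x)-f(y)|$ is a random metric on the unit interval. Benjamini and Schramm \cite{BS} proved that, under natural moment conditions, a Borel set of Hausdorff dimension $d$ almost surely has Hausdorff dimension $s$ in this metric, where
\begin{equation}\label{BS}
2^d=\frac{2^s}{\E(W^s)}.
\end{equation}
For log-normal $W$ this is the quadratic relation of Knizhnik, Polyakov and Zamolodchikov \cite{KPZ}. Falconer and Troscheit \cite{FT} found that for box-counting dimension \eqref{BS} gives only an upper bound, and they computed the true value for a class of convergent sequences.

In higher dimensions, KPZ formulas are known for dimensions defined through a random measure \cite{Ba,DS,RV1} and for the Liouville quantum gravity metric \cite{GP}. These geometries are conformal, in that a small ball is magnified by a single scalar. The direct counterpart of $f$ is a random homeomorphism of $\R^n$, and such a map stretches a ball by different amounts in different directions. Rhodes and Vargas \cite{RV2} built metrics of the form $|f(x)-f(y)|$ from transport maps, and left open the problem of a KPZ formula for their distances. The closest result known to us is that of Jin \cite{Jin} on curves $[0,1]\to\R^2$ whose two coordinates are signed cascades. There the weights are diagonal matrices and the domain is one-dimensional.

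We construct homeomorphisms of $\R^n$ whose approximating derivatives are products of independent random matrices, and we determine how they change dimension. Theorems \ref{thm:image} and \ref{thm:preimage} extend \eqref{BS} to images and preimages of all Borel sets. The maps are nonlinear, and no bunching or domination is assumed. The answer is not determined by the distortion of volume: in the area-preserving log-normal model of the plane, a smooth curve has an image of explicit dimension greater than one. Theorem \ref{thm:box} gives the box-counting dimensions of the image of any bounded set, for bounded isotropic cascades. Our maps are not transport maps, so the question in \cite{RV2} as posed there is not settled here.

We remark on the origins of the methods. Weighting a Frostman measure by the cascade is the idea of \cite{BS}. The singular value function and the integral estimate for it come from Falconer's work on self-affine sets \cite{Fa88}; see \cite{JPS} for a random version. Repeated covering of ellipsoids is familiar from the theory of $C^1$ attractors \cite{FS}, and flows were applied to random weights on general trees in \cite{LP}. Compositions of independent rescaled conformal maps appear in \cite{BeSm}.

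\subsection{Notation and definitions}

Fix $n\geq1$ and $b>1$. A \emph{generator} is a random $C^1$ diffeomorphism $\Phi$ of $\R^n$ that is \emph{stationary}, meaning that $\Phi(z+\cdot)-z$ has the law of $\Phi$ for every $z$. Its \emph{weight} is the matrix $W=D\Phi(0)$, and $W_1,W_2,\dots$ denote independent copies of $W$. Write
\[
\Xi_r=\sup_{|x|\leq r}\big(|\Phi(x)-x|+\|D\Phi(x)\|+\|D\Phi(x)^{-1}\|\big).
\]
The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $\Xi_1$ has finite moments of all positive orders.
\item[(A2)] There are $C,\kappa>0$ such that, for $|v|\geq1$, the joint law of the restrictions of $\Phi$ to $B(0,|v|^\kappa)$ and $B(v,|v|^\kappa)$ is within total variation distance $C|v|^{-\kappa}$ of the product of their laws.
\item[(A3)] For some $q>n$, we have $\lim_{k}(\E\|W_1\cdots W_k\|^q)^{1/k}<b^{q-n}$.
\end{itemize}
When $n=1$, (A3) is the subcriticality condition $\E(W\log_bW)<1$ of \cite{KP}. Given independent copies $\Phi_j$ of $\Phi$, put
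\[
\psi_j(x)=b^{-j}\Phi_j(b^jx),\qquad f_k=\psi_1\circ\dots\circ\psi_k,\qquad f=\lim_{k\to\infty}f_k.
\]
We call $f$ the \emph{cascade map}. For $n=1$ it is a stationary, mass-conserving variant of the function in \cite{BS,FT}.

Let $\alpha_1(A)\geq\dots\geq\alpha_n(A)$ be the singular values of an invertible matrix $A$. For $m\leq s\leq m+1\leq n$ with $m$ an integer, the singular value function is $\varphi^s=\alpha_1\cdots\alpha_m\alpha_{m+1}^{s-m}$. It is submultiplicative, so we may define, for $0\leq s\leq n$,
\[
M(s)=\lim_{k\to\infty}\big(\E\varphi^s(W_1\cdots W_k)\big)^{1/k},\qquad \zeta(s)=s-\log_bM(s),
\]
and the limit is also the infimum. Write $J_\ell(A)=|Ae_1\wedge\dots\wedge Ae_\ell|$, with $J_0=1$.

We say that $W$ is \emph{isotropic} if $O^{-1}WO$ has the law of $W$ for all $O\in SO(n)$. We say that it is \emph{spread out} if the law of some product $W_1\cdots W_k$ is not singular with respect to Haar measure on $GL(n,\R)$, or on $SL(n,\R)$.

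The least number of sets of diameter at most $\delta$ that cover $E$ is $N_\delta(E)$. We write $\hdd,\pkd,\lbd,\ubd$ for Hausdorff, packing, and lower and upper box-counting dimension; see \cite{Fa}. All sets whose dimensions we consider are non-empty.

\subsection{Statement of results}

We first record that the objects above are well defined.

\begin{prop}\label{prop:exist}
Almost surely $f_k$ and $f_k^{-1}$ converge locally uniformly, and $f$ is a homeomorphism of $\R^n$. The function $\zeta$ is a strictly increasing bijection of $[0,n]$. If $W$ is isotropic then {\rm(A3)} reads $\E|We_1|^q<b^{q-n}$, and
\begin{equation}\label{closed}
M(s)=\E\big(J_m(W)^{m+1-s}J_{m+1}(W)^{s-m}\big)\qquad(m\leq s\leq m+1).
\end{equation}
\end{prop}

\subsubsection{Hausdorff dimension of images and preimages}

Our main results are the following two formulas.

\begin{theo}\label{thm:image}
Let $W$ be isotropic or spread out, and let $E\subset\R^n$ be a Borel set. Then almost surely $\hdd f(E)$ is the unique $s\in[0,n]$ such that
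\begin{equation}\label{main}
b^{\hdd E}=\frac{b^s}{M(s)}.
\end{equation}
\end{theo}

\begin{theo}\label{thm:preimage}
Let $W$ be isotropic and let $F\subset\R^n$ be a Borel set. Then almost surely
\[
n-\hdd f^{-1}(F)=\zeta(n-\hdd F).
\]
\end{theo}

For $n=1$ we have $M(s)=\E(W^s)$, and \eqref{main} becomes \eqref{BS}. The geodesics of the metric $|f(x)-f(y)|$ are the preimages of straight lines. By Theorem \ref{thm:preimage}, in the isotropic case the preimage of a given line has dimension $1+\log_b\E J_{n-1}(W)$.

Some non-degeneracy is needed in Theorem \ref{thm:image}. If a planar generator maps each horizontal line to itself, then $W$ is triangular with diagonal $(W_{11},1)$, and $M(s)=1$ for $s\leq1$. Yet subsets of a horizontal line obey the one-dimensional formula with weight $W_{11}$.

\subsubsection{General bounds for dimensions of images}

The upper bound needs only the standing assumptions.

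\begin{theo}[General upper bound]\label{thm:upper}
For each $E\subset\R^n$, almost surely
\[
\zeta(\hdd f(E))\leq\hdd E,\qquad \zeta(\pkd f(E))\leq\pkd E,
\]
and, if $E$ is bounded, $\zeta(\ubd f(E))\leq\ubd E$.
\end{theo}

Together with Theorem \ref{thm:image} this settles the case of regular sets, such as compact submanifolds and self-similar sets.

\begin{cor}
Let $W$ be isotropic or spread out, and let $E$ be a bounded Borel set with $\hdd E=\ubd E$. Then almost surely the Hausdorff, packing and box-counting dimensions of $f(E)$ all equal the solution of \eqref{main}.
\end{cor}

\subsubsection{Box-counting dimensions of images of arbitrary sets}

Call a generator \emph{bounded} if there are constants $a,R>0$ such that, almost surely, $\|D\Phi\|\leq b^{1-a}$ everywhere, and $|\Phi(x)-x|$, $\|D\Phi(x)^{-1}\|$ and the Lipschitz constant of $D\Phi$ are at most $R$. This implies (A1) and (A3). Let
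\[
\xi=\big(\log_bJ_\ell(W/b)\big)_{\ell=1}^n,\qquad I(\lambda)=\sup_{t\in\R^n}\big(t\cdot\lambda-\log_b\E\, b^{t\cdot\xi}\big).
\]
A \emph{profile} is a sequence $\lambda^1,\lambda^2,\dots$ in $\R^n$. Given a profile and $\Delta>0$, put
\[
I_k=\sum_{j\leq k}I(\lambda^j),\qquad G_k=\max\Big\{0,\ \max_{1\leq\ell\leq n}\Big(\ell\Delta+\sum_{j\leq k}\lambda^j_\ell\Big)\Big\}.
\]
Roughly, $b^{-I_k}$ is the probability that a cube of side $b^{-k}$ is stretched as the profile prescribes, and $b^{G_k}$ balls of radius $b^{-\Delta}$ are then needed to cover its image.

Let $\mathcal D_k$ be the dyadic cubes with side in $(b^{-k}/2,b^{-k}]$. For a probability measure $\nu$ put $H_\nu(k)=-\log_b\max_{Q\in\mathcal D_k}\nu(Q)$. For bounded $E$ define
\[
D_\Delta(E)=\sup\ \inf_{k\geq0}\big(H_\nu(k)-I_k+G_k\big).
\]
The supremum is over finitely supported probability measures $\nu$ on $E$ and profiles that are \emph{admissible} for $\nu$, in the sense that $I_k\leq H_\nu(k)$ for all $k$.

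\begin{theo}\label{thm:box}
Let $\Phi$ be bounded, let $W$ be isotropic, and let $E\subset\R^n$ be bounded. Then almost surely
\[
\log_bN_{b^{-\Delta}}(f(E))=D_\Delta(E)+o(\Delta)
\]
as $\Delta\to\infty$ through the integers. Hence $\lbd f(E)$ and $\ubd f(E)$ are the lower limit $\underline D(E)$ and the upper limit $\overline D(E)$ of $D_\Delta(E)/\Delta$.
\end{theo}

\begin{cor}\label{cor:packing}
If in addition $E$ is compact, then almost surely
\[
\pkd f(E)=\inf\Big\{\sup_i\overline D(E_i):E=\bigcup_{i=1}^\infty E_i\Big\}.
\]
\end{cor}

The expression maximised in \cite[Theorem 1.11]{FT} is the value given by one family of test pairs when $n=1$ and $b=2$. For these, $H_\nu$ vanishes along a stem and then has slope one, while the profile equals $\E\xi$ along the stem and is constant on the branching part.

\subsection{Specific generators}

\subsubsection{Log-normal generators}\label{sec:lognormal}

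Let $V$ be a centred Gaussian vector field with
\[
\E\big(V(t,x)V(t',y)^{\mathsf T}\big)=\min\{t,t'\}\,\mathsf K(x-y),
\]
where $\mathsf K$ is smooth, has compact support, and satisfies $\mathsf K(Ox)=O\mathsf K(x)O^{\mathsf T}$ for $O\in O(n)$. As for isotropic Brownian flows \cite{BH,LJ}, put
\[
\beta_L=-\partial_1^2\mathsf K_{11}(0)>0,\qquad \beta_N=-\partial_2^2\mathsf K_{11}(0),
\]
with $\beta_N=0$ if $n=1$. Let $b=e$, and let $\Phi$ be the time-one map of the flow
\[
dX_t=e^tV(dt,e^{-t}X_t).
\]
Thus $f$ is a flow that passes continuously from infinitely small scales to scale one.

\begin{prop}\label{prop:lognormal}
This generator satisfies {\rm(A1)} and {\rm(A2)}, and $W$ is isotropic. It satisfies {\rm(A3)} if $n\beta_L<2$ and $\frac12((n-1)\beta_N-\beta_L)+\sqrt{2n\beta_L}<1$. With $\{s\}$ the fractional part of $s$,
\begin{equation}\label{quadratic}
\zeta(s)=s-\frac{\beta_N}{2}\,s(n-s)+\frac{\beta_L+\beta_N}{2}\,\{s\}\big(1-\{s\}\big).
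\end{equation}
\end{prop}

For $n=1$, \eqref{quadratic} is the classical quadratic relation. For $n\geq2$ it has a corner at each of $1,\dots,n-1$, and the preimage of a line has dimension $1+(n-1)\beta_N/2$.

Suppose that $n=2$ and $V$ is divergence free, so that $\beta_L=\beta$ and $\beta_N=3\beta$, and that $\beta<3-2\sqrt2$. Then $f$ preserves area, and for a smooth arc $\gamma$, almost surely,
\[
\hdd f(\gamma)=\dim_{\rm B}f(\gamma)=3+\frac{1-\sqrt{1+4\beta+\beta^2}}{\beta},\qquad \hdd f^{-1}(\gamma)=1+\frac{3\beta}{2}.
\]

\subsubsection{Bounded generators}

Let $h$ be a smooth diffeomorphism that is the identity outside the unit ball, with $\sup\|Dh\|<b$. Take a homogeneous Poisson process and keep the points that have no other point within distance $2$. On the unit ball about each such point $z$ let $\Phi(z+x)=z+O_z^{-1}h(O_zx)$, where the $O_z$ are independent uniform rotations, and let $\Phi$ be the identity elsewhere. This generator is bounded, has finite range of dependence and has isotropic weight, so all our results apply. If the balls occupy a fraction $\varrho$ of space, then $M(s)$ is $1-\varrho$ plus $\varrho$ times the average of $J_m^{m+1-s}J_{m+1}^{s-m}$ at $Dh(x)O$, over $|x|\leq1$ and $O\in SO(n)$.

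\section{Proofs}

\subsection{Preliminaries}

Put $T=\Phi/b$, $T_j=\Phi_j/b$, $S=W/b$ and $S_j=W_j/b$, so that $f_k(x)=T_1\circ\dots\circ T_k(b^kx)$. By (A3) there is $\eta>0$ with
\begin{equation}\label{sub}
\E\|S_1\cdots S_k\|^q\leq Cb^{-k(n+\eta)}.
\end{equation}
If $z$ is a random point independent of $\Phi_j$, then $\Phi_j(z+\cdot)-z$ has the law of $\Phi$ and is independent of $z$. We use this constantly. It shows that $Df_k(x)$ has the law of $W_1\cdots W_k$, so integration along a segment gives
\begin{equation}\label{segment}
\E|f_k(x)-f_k(y)|^q\leq|x-y|^q\,\E\|W_1\cdots W_k\|^q.
\end{equation}

\begin{lem}\label{lem:closure}
If $\Phi,\Phi'$ are independent generators satisfying {\rm(A1)} and {\rm(A2)}, then $\Phi\circ\Phi'$, $\Phi^{-1}$ and $r^{-1}\Phi(r\,\cdot)$ are generators satisfying {\rm(A1)} and {\rm(A2)}.
\end{lem}

\begin{proof}
Stationarity is clear. Covering by unit balls gives $\E\Xi_r^p\leq C_pr^n$ for $r\geq1$. This gives (A1) for compositions and rescalings, and shows that $\P(\Xi_{2r}>r)$ decays faster than any power of $r$.

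If $\Xi_{2r}\leq r$ then $\Phi(B(0,r))\subset B(0,2r)$, and $\Phi(B(0,2r))\supset B(0,r)$ by Brouwer's theorem. The second inclusion gives (A1) for $\Phi^{-1}$. The two inclusions also show that, outside an event of probability $O(1/r)$, the restrictions of $\Phi\circ\Phi'$ and $\Phi^{-1}$ to a ball of radius $r$ are determined by those of $\Phi,\Phi'$ to the doubled ball. Hence (A2) holds in each case with a smaller $\kappa$.
\end{proof}

For a map $h$ write $h^\circ=h-h(0)$.

\begin{lem}\label{lem:palm}
For every measurable functional $\mathcal F\geq0$,
\[
\E\,\mathcal F\big((\Phi^{-1})^\circ\big)=\E\Big(|\det W|\,\mathcal F\big((\Phi^\circ)^{-1}\big)\Big).
\]
In particular $\E|\det W|=1$.
\end{lem}

\begin{proof}
Let $Z(y)=\mathcal F(\Phi^{-1}(y+\cdot)-\Phi^{-1}(y))$ and $Q_z=z+[0,1)^n$. By a change of variables the right side is $\E\int_{\Phi(Q_0)}Z$. By stationarity this equals
\[
\sum_{z\in\Z^n}\E\int_{\Phi(Q_0)\cap Q_z}Z=\sum_{z\in\Z^n}\E\int_{\Phi(Q_{-z})\cap Q_0}Z=\E\int_{Q_0}Z,
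\]
which is the left side.
\end{proof}

\begin{lem}\label{lem:linear}
{\rm(a)} Suppose that $\|Dh-A\|\leq\omega$ on a convex set containing $U$, and that $\diam U\leq r$. For any $\rho>0$, $h(U)$ is a union of at most $c_n\prod_i\max\{1,(\alpha_i(A)+\omega)/\rho\}$ sets of diameter at most $\rho r$.

{\rm(b)} If $s\in(0,n)$ is not an integer and $|e|=1$, then
\[
\int_{SO(n)}|AOe|^{-s}\,dO\leq c_s/\varphi^s(A).
\]
So for an isotropic random matrix $A$ and a function $\mathcal F\geq0$ of its singular values,
\[
\E\big(\mathcal F(A)|Ae|^{-s}\big)\leq c_s\,\E\big(\mathcal F(A)/\varphi^s(A)\big).
\]

{\rm(c)} Let $W$ be isotropic and $A=W_1\cdots W_k$. Then $(\log J_\ell(A))_\ell$ is distributed as a sum of $k$ independent copies of $(\log J_\ell(W))_\ell$. Always $J_\ell\leq\varphi^\ell$. Given the singular values of $A$, with probability at least $\frac12$ we have $J_\ell(A)\geq c\,\varphi^\ell(A)$ for all $\ell$, where $c>0$ depends only on $n$.
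\end{lem}

\begin{proof}
(a) The image lies in a rectangular box with half-sides $(\alpha_i(A)+\omega)r$.

(b) The first inequality is \cite[Lemma 2.2]{Fa88} in polar coordinates. For the second, replace $A$ by $O^{-1}AO$ and average over $O$.

(c) If $A'=OR$ with $O\in SO(n)$ and $R$ upper triangular, then $J_\ell(A''A')=J_\ell(O^{-1}A''O)J_\ell(A')$ for every $A''$. This gives the first claim by induction. If $u_1,\dots,u_n$ are right singular vectors of $A$, then
\[
J_\ell(AO)\geq\varphi^\ell(A)\,|\langle Oe_1\wedge\dots\wedge Oe_\ell,\ u_1\wedge\dots\wedge u_\ell\rangle|.
\]
For uniform $O$ these inner products are almost surely non-zero, and the joint law of their moduli does not depend on $A$. Since $A$ is isotropic, the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Fix $0<\e<\min\{1,\eta/2q\}$ and let $\delta_k=b^{-k(1-\e)}$. Covering space by unit balls and using (A1) with $p>n$,
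\[
\P\big(|\psi_k(x)-x|>\delta_k(1+|x|)\text{ for some }x\big)\leq C_pb^{k(n-\e p)}.
\]
Taking $p$ large, almost surely $|\psi_k(x)-x|\leq\delta_k(1+|x|)$ for all $x$ and all large $k$. Then $|\psi_k^{-1}(y)-y|\leq2\delta_k(1+|y|)$ for large $k$, so $f_k^{-1}=\psi_k^{-1}\circ f_{k-1}^{-1}$ converges locally uniformly.

By \eqref{sub} and the Borel--Cantelli lemma, for each ball $B$ we eventually have $\|Df_k\|_{L^q(B)}\leq b^{k(1-n/q-\eta/2q)}$. Morrey's inequality then gives
\[
|f_{k+1}(x)-f_k(x)|=|f_k(\psi_{k+1}(x))-f_k(x)|\leq Cb^{k(\e-\eta/2q)}
\]
on any smaller concentric ball. So $f_k$ converges locally uniformly, and the two limits are mutually inverse.

We have $\zeta(0)=0$, and $\zeta(n)=n$ by Lemma \ref{lem:palm}. Let $\mathcal N(A)=\max\{\|A\|,\|A^{-1}\|\}$. If $|s-s'|=\theta\leq1$ then $\varphi^{s'}\leq(\varphi^s)^{1-\theta}\mathcal N^{(n+1)\theta}$, so H\"older's inequality gives
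\[
M(s')\leq M(s)^{1-\theta}\big(\E\,\mathcal N(W)^{n+1}\big)^\theta.
\]
As $M\geq\E\,\mathcal N(W)^{-n}>0$, the function $\zeta$ is continuous.

For $s<s'$ and $t\leq1$ we have $\varphi^{s'}(A)\leq t^{s'-s}\varphi^s(A)+t^{-q}\|A\|^q$. Taking $A=S_1\cdots S_k$ and $t=b^{-k\eta/2q}$ gives
\[
\zeta(s')\geq\min\Big\{\zeta(s)+\frac{\eta}{2q}(s'-s),\ n+\frac\eta2\Big\}.
\]
The case $s'=n$ shows that $\zeta<n$ on $[0,n)$, and it follows that $\zeta$ is strictly increasing.

The isotropic statements follow from Lemma \ref{lem:linear}(c), because $\varphi^s=(\varphi^m)^{m+1-s}(\varphi^{m+1})^{s-m}$.
\end{proof}

Let $f^{[k]}=\lim_{j}\psi_{k+1}\circ\dots\circ\psi_j$. Then $f=f_k\circ f^{[k]}$, the two factors are independent, and $b^kf^{[k]}(b^{-k}\cdot)$ has the law of $f$.

By \eqref{segment} and (A1), the $L^q$ norms of $f_{k+1}(0)-f_k(0)$ are summable, so $\E|f(0)|^q<\infty$. For $b^{-k-1}<|x-y|\leq b^{-k}$, stationarity and \eqref{segment} now give
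\[
\E|f(x)-f(y)|^q\leq Cb^{k(q-n-\eta)}b^{-kq}\leq C|x-y|^{n+\eta}.
\]
By Kolmogorov's continuity theorem,
\begin{equation}\label{diam}
\E\big(\diam f(B(0,1))\big)^q<\infty.
\end{equation}

Finally, $f$ is also the cascade map of the generator $b^Nf_N(b^{-N}\cdot)$ with base $b^N$. By Lemma \ref{lem:closure} this generator satisfies our assumptions. It has the same $\zeta$, and its weight is isotropic if $W$ is. We call this replacement \emph{grouping scales}. Given $s$ and $\e>0$, grouping allows us to assume that $b$ is as large as we wish and, after decreasing $\eta$ once and for all, that
\begin{equation}\label{group}
\E\|S\|^q\leq b^{-n-\eta},\qquad b^{-\zeta(s)}\leq\E\varphi^s(S)\leq b^{-\zeta(s)+\e}.
\end{equation}

\subsection{General upper bound}

We cover the image one scale at a time. The covering sets are never allowed to grow relative to the current scale, so each map is almost linear on the sets to which it is applied.

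\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $0<s<n$ and $0<d<\zeta(s)$, and put $m=\lfloor s\rfloor$. We show that $\hdd E<d$ implies $\hdd f(E)\leq s$, and likewise for $\ubd$. The packing statement follows by decomposing $E$ into countably many bounded sets.

Divide $\R^n$ into a grid of half-open cubes of diameter $h\leq1$. For a cube $Q$ with centre $z$ put $A=DT(z)$, $\omega=\sup_Q\|DT-A\|$ and
\[
\rho_Q=\min\{\tfrac12,\alpha_{m+1}(A)\},\qquad L_Q=c\prod_i\max\{1,(\alpha_i(A)+\omega)/\rho_Q\}.
\]
By Lemma \ref{lem:linear}(a), with a suitable $c=c(n)$, the image under $T$ of a subset of $Q$ of diameter at most $r\leq h$ is a union of at most $L_Q$ sets of diameter at most $\rho_Qr$, each inside one grid cube.

If $\omega=0$, then $L_Q\rho_Q^s$ equals $c\varphi^s(A)$ when $\alpha_{m+1}(A)\leq\frac12$, and is at most $c(2\|A\|)^q$ otherwise. So by (A1) and dominated convergence,
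\[
\limsup_{h\to0}\E(L_Q\rho_Q^s)\leq c\big(\E\varphi^s(S)+2^q\E\|S\|^q\big).
\]
By grouping scales and then taking $h$ small, we may assume that $\theta:=\E(L_Q\rho_Q^s)<b^{-d}$. This number does not depend on $Q$.

Write $x_j=b^jf^{[j]}(x)$, so that $x_{j-1}=T_j(x_j)$ and $x_0=f(x)$. Let $B$ be a ball of radius $b^{-k}$. By \eqref{diam}, the expected number of grid cubes meeting $\{x_k:x\in B\}$ is bounded independently of $B$ and $k$. Give each of these cubes the label $h$, and apply $T_k,T_{k-1},\dots,T_1$ in turn. At each step, split the image of a piece with label $r$ lying in $Q$ into at most $L_Q$ pieces with label $\rho_Qr$.

The pieces to which $T_j$ is applied are independent of $T_j$. We therefore obtain a cover $\mathcal U(B)$ of $f(B)$ by sets $U$ with labels $r(U)\geq\diam U$, such that
\[
\E\sum_{U\in\mathcal U(B)}r(U)^s\leq C\theta^k\leq Cb^{-kd}.
\]
If $\hdd E<d$, we can cover $E$ by balls of radii $b^{-k_i}$ with $\sum b^{-k_id}$ arbitrarily small. Hence $\hdd f(E)\leq s$ almost surely.

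Suppose now that $\ubd E<d$. For each $k\geq1$ cover $E$ by $Cb^{kd}$ balls of radius $b^{-k}$, and let $\mathcal U_k$ be the union of the resulting covers. Let $r^-(U)$ be the label of $U\in\mathcal U_k$ with the factor contributed by $T_k$ omitted. Then
\[
Z=\sum_k\sum_{U\in\mathcal U_k}r^-(U)^s\quad\text{satisfies}\quad \E Z\leq C\sum_kb^{kd}\,\E(L_Q)\,\theta^{k-1}<\infty.
\]
For $x\in E$ let $r_k(x)$ be $h$ times the product, over $j\leq k$, of the values $\rho_Q$ for the map $T_j$ and the cube $Q\ni x_j$. Then $r_k(x)$ decreases to $0$, and $f(x)$ lies in some $U\in\mathcal U_k$ with $r(U)=r_k(x)$ and $r^-(U)=r_{k-1}(x)$.

Given $\delta<h$, take the first $k$ with $r_k(x)\leq\delta$. This shows that $f(E)$ is covered by the sets $U$ with $r(U)\leq\delta<r^-(U)$. Hence $N_\delta(f(E))\leq Z\delta^{-s}$.
\end{proof}

\subsection{Hausdorff dimension of images and preimages}

Both lower bounds rest on the following form of the energy method.

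\begin{lem}\label{lem:energy}
Let $\nu$ be a probability measure on a compact set $E$, and let $h_k$ be random continuous maps converging uniformly on $E$ to $h$, almost surely. Let $Y_k\geq0$ be random functions with $\E Y_k(x)=1$, and let $\delta_k\to0$. If for all $k$
\[
\E\iint Y_k(x)Y_k(y)\Big(1+\max\{\delta_k,|h_k(x)-h_k(y)|\}^{-s}\Big)\,d\nu(x)\,d\nu(y)\leq A,
\]
then $\P(\hdd h(E)\geq s)\geq1/(8A)$.
\end{lem}

\begin{proof}
By the Paley--Zygmund inequality, $Y_k\nu$ has mass at least $\frac12$ with probability at least $1/(4A)$. The double integral exceeds $8A^2$ with probability at most $1/(8A)$. So with probability at least $1/(8A)$ there are infinitely many $k$ for which the mass is at least $\frac12$ and the integral is at most $8A^2$.

Let $\mu\neq0$ be a weak limit of $Y_k\nu$ along such $k$. For every $\delta>0$, the $\mu\times\mu$ integral of $\max\{\delta,|h(x)-h(y)|\}^{-s}$ is at most $8A^2$. Thus the image of $\mu$ under $h$ has finite $s$-energy.
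\end{proof}

\subsubsection{Lower bound for $\hdd f(E)$}

We first choose a weight that selects favourable matrices.

\begin{lem}\label{lem:weight}
Let $W$ be isotropic or spread out. Let $s\in(0,n)$ not be an integer, and let $\zeta(s)<d<n$. After grouping scales, there are $R\geq1$ and a function $w=w(\Phi(0),W)$ with values in $[0,1]$, vanishing when $|\Phi(0)|>R$, such that $p=\E w$ satisfies
\[
p\geq2b^{-d},\qquad \E\big(w\,|Se|^{-s}\big)\leq\tfrac12p^2b^d\quad\text{for all }|e|=1.
\]
\end{lem}

\begin{proof}
Write $S_1\cdots S_N=S'S''$, where $S''$ is the product of the last $k_0$ factors. In the isotropic case take $k_0=0$ and let $G''$ be the sure event. Otherwise choose $k_0$ and an event $G''=\{b^{k_0}S''\in\mathcal K\}$ of positive probability, where $\mathcal K$ is a relatively compact subset of the relevant group on which the law of $b^{k_0}S''$ has a bounded Haar density.

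Put $G=G''\cap\{\varphi^s(S')\geq\theta\}$. In both cases
\begin{equation}\label{trans}
\E\big(\one_G|S'S''e|^{-s}\big)\leq C\,\P(G)/\theta,
\end{equation}
with $C$ independent of $N,\theta,e$. In the isotropic case this is Lemma \ref{lem:linear}(b). In the other case, condition on $S'$, enlarge $\mathcal K$ to $SO(n)\mathcal K$, use the left invariance of Haar measure, and apply the first part of Lemma \ref{lem:linear}(b).

By \eqref{sub},
\[
\int_0^1\P(\varphi^s(S')\geq\theta)\,d\theta\geq\E\varphi^s(S')-\E\|S'\|^q\geq b^{-N\zeta(s)}-Cb^{-Nn}.
\]
The range $\theta\leq b^{-Nn}$ contributes at most $b^{-Nn}$. So for large $N$ some $\theta\leq1$ satisfies $\theta\,\P(G)\geq cN^{-1}b^{-N\zeta(s)}$, and this exceeds any given multiple of $b^{-Nd}$.

Now group $N$ scales, and let $w=\P(G\mid S'S'')\one\{|\Phi(0)|\leq R\}$, with $R$ so large that $p\geq\P(G)/2$. Both inequalities follow, the second from \eqref{trans}.
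\end{proof}

The next lemma controls the distance between two points, both when the map is almost linear between them and when it is not.

\begin{lem}\label{lem:drift}
In the setting of Lemma \ref{lem:weight}, and assuming \eqref{group}, there is $K\geq1$ such that $\mathcal V(v)=|v|^{-s}+K|v|^q$ satisfies
\[
\E\big(w\,\mathcal V(T(v)-T(0))\big)\leq p^2b^d\,\mathcal V(v)\qquad(v\neq0).
\]
\end{lem}

\begin{proof}
As in \eqref{segment}, $\E|T(v)-T(0)|^q\leq b^{-n}|v|^q\leq\frac14p^2b^d|v|^q$.

Next, $|\Phi(v)-\Phi(0)|\geq\min\{|v|,1\}/\Xi_1$, as one sees by pulling back the segment from $\Phi(0)$ to $\Phi(v)$ until it leaves the unit ball. So dominated convergence applies along any sequence $v\to0$ with $v/|v|$ convergent. By Lemma \ref{lem:weight} there is therefore $h>0$ such that
\[
\E\big(w\,|T(v)-T(0)|^{-s}\big)\leq p^2b^d|v|^{-s}\qquad(|v|\leq h).
\]
For $|v|\geq h$ the left side is bounded, so it is at most $\frac12Kp^2b^d|v|^q$ if $K$ is large.
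\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
In view of Theorem \ref{thm:upper}, it suffices to show that $\hdd f(E)\geq s$ almost surely whenever $s$ is not an integer and $\zeta(s)<\hdd E$. Choose $d$ between these last two numbers. By Frostman's lemma we may assume that $E$ is compact, has diameter at most $1$, and carries a probability measure $\nu$ of finite $d$-energy. Take $w,p,R,\mathcal V$ as above, with $b\geq2$.

Fix $k$. In this proof put $x_k=b^kx$ and $x_{j-1}=T_j(x_j)$, so that $x_0=f_k(x)$. Define
\[
Y_k(x)=p^{-k}\prod_{j=1}^kw_j(x),\qquad w_j(x)=w\big(\Phi_j(x_j)-x_j,\ D\Phi_j(x_j)\big).
\]
Then $\E Y_k(x)=1$. For distinct $x,y\in E$ let $v_j=y_j-x_j$, and define $l$ by $3R\leq b^l|x-y|<3Rb$.

Suppose that $l\leq k$. If the weights of both points at all levels above $j$ are non-zero, then $|v_j-b^j(y-x)|\leq2R$. In that case $|v_j|\geq Rb^{j-l}$ for $j\geq l$, and $R\leq|v_l|\leq5Rb$.

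We integrate over $\Phi_1,\Phi_2,\dots,\Phi_k$ in that order. For the first $l$ integrations we bound $w_j(y)$ by $1$ and use Lemma \ref{lem:drift}. This replaces $\mathcal V(v_0)$ and the normalised weights up to level $l$ by $b^{ld}\mathcal V(v_l)$, which is at most $Cb^{ld}$ unless a remaining weight vanishes. For $j>l$, (A2) bounds the conditional mean of $p^{-2}w_j(x)w_j(y)$ by $1+Cb^{-\kappa(j-l)}$, and the product of these bounds converges. Hence
\[
\E\big(Y_k(x)Y_k(y)\,\mathcal V(f_k(y)-f_k(x))\big)\leq Cb^{ld}\leq C|x-y|^{-d}.
\]
Note that $1+|v|^{-s}\leq2\mathcal V(v)$.

If $l>k$, then $\E(Y_k(x)Y_k(y))\leq p^{-k}\leq2^{-k}b^{kd}\leq C2^{-k}|x-y|^{-d}$.

Thus Lemma \ref{lem:energy} applies with $\delta_k=2^{-k/s}$, and $\hdd f(E)\geq s$ with positive probability. Each $f_k$ is a diffeomorphism, so $\hdd f(E)=\hdd f^{[k]}(E)$ for all $k$. Kolmogorov's zero-one law completes the proof.
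\end{proof}

\subsubsection{Dimension of $f^{-1}(F)$}

\begin{proof}[Proof of Theorem \ref{thm:preimage}]
\emph{Upper bound.} Let $0<s<n-\hdd F$ and $d=\zeta(s)$. Run independent dyadic fractal percolations, with retention probability $2^{d-n}$, in all the integer cubes. Translate their union by a uniform vector in $[0,1]^n$ to obtain a stationary set $\Gamma$, independent of $f$. Then $\pkd\Gamma\leq d$, and $\Gamma$ meets any given Borel set of Hausdorff dimension greater than $n-d$ with positive probability \cite{Ha}.

By Theorem \ref{thm:upper}, $\pkd f(\Gamma)\leq s$. The product inequality gives $\hdd(F\times f(\Gamma))\leq\hdd F+s<n$, so the difference set $F-f(\Gamma)$ is Lebesgue null. As $f(\Gamma)$ is stationary, Fubini's theorem shows that it almost surely misses $F$. So $\Gamma$ misses $f^{-1}(F)$, and $\hdd f^{-1}(F)\leq n-\zeta(s)$ almost surely. Now let $s\nearrow n-\hdd F$.

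\medskip
\emph{Choice of weight.} For the lower bound let $0<u<\hdd F$, with $u$ not an integer, and let $0<t'<t<t^*=n-\zeta(n-u)$. Put $U=T^{-1}$ and $\hat S=DU(0)$. By Lemma \ref{lem:palm}, $\hat S$ is isotropic. Since $|\det S|\,\varphi^u(S^{-1})=\varphi^{n-u}(S)$, the same lemma and \eqref{group} give, after grouping scales,
\[
b^{t^*}\leq\E\varphi^u(\hat S)=b^n\,\E\varphi^{n-u}(S)\leq b^{t^*+\e},\qquad \e=(t^*-t)/2.
\]
The constants in the rest of this step do not depend on the grouping.

Let $\mathcal B$ be the event that $|T(v)-T(0)|>|v|/2$ for some $v$. By Morrey's inequality, $\mathcal B$ forces the average of $\|DT\|^q$ over some ball centred at $0$ to exceed a positive constant. Wiener's maximal inequality \cite{Wi} states that, for a stationary field $Z\geq0$, the supremum of such averages exceeds $\lambda$ with probability at most $C\,\E Z(0)/\lambda$. So $\P(\mathcal B)\leq Cb^{-n-\eta}$.

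Let $\mathcal E$ be the event that $|U(v)-U(0)|\geq2|v|$ for all $v$. By Lemma \ref{lem:palm}, for every $r\in[0,n]$,
\begin{equation}\label{expand}
\E\big(\varphi^r(\hat S);\mathcal E^c\big)=b^n\,\E\big(\varphi^{n-r}(S);\mathcal B\big)\leq b^n\big(\P(\mathcal B)+\E\|S\|^q\big)\leq Cb^{-\eta}.
\end{equation}
Also $\E\varphi^u(\hat S)^2\leq b^{C}$ by submultiplicativity. So in the integral of $\P(\varphi^u(\hat S)\geq\theta,\mathcal E)$ over $\theta>0$, the range outside $[1,b^C]$ contributes at most $2$. For large $b$ there is therefore $\theta$ such that $p_0=\P(\varphi^u(\hat S)\geq\theta,\mathcal E)$ satisfies $\theta p_0\geq cb^{t^*}/\log b$. By Lemma \ref{lem:linear}(b) and Markov's inequality, for large $b\geq4$ and all unit vectors $e$,
\begin{equation}\label{invtrans}
\E\big(|\hat Se|^{-u};\ \varphi^u(\hat S)\geq\theta\big)\leq C\theta^{-2}b^{t^*+\e}\leq\tfrac18p_0^2b^{-t}.
\end{equation}

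Let $G$ be the event that $\varphi^u(\hat S)\geq\theta$, that $|U(0)|\leq R$, and that $|U(v)-U(0)|\geq2|v|$ for $|v|\leq R$. Take $R\geq1$ so large that $p=\P(G)\geq p_0/2$. By \eqref{invtrans} and bounded convergence, there is $h\in(0,R)$ such that
\[
\E\big(\one_G|U(v)-U(0)|^{-u}\big)\leq p^2b^{-t}|v|^{-u}\qquad(|v|\leq h).
\]
Choose $m\geq u$ with $2^m\geq p^{-2}b^t$, and put $\mathcal V(v)=\min\{|v|^{-u},h^{m-u}|v|^{-m}\}$. Using the doubling of distances on $G$ when $|v|\geq h$, we get
\begin{equation}\label{invdrift}
\E\big(\one_G\,\mathcal V(U(v)-U(0))\big)\leq p^2b^{-t}\,\mathcal V(v)\qquad(0<|v|\leq R).
\end{equation}

\emph{Energy estimate.} Let $U_j=T_j^{-1}$, $y_0=y$ and $y_j=U_j(y_{j-1})$, so that $f_k^{-1}(y)=b^{-k}y_k$. Let $Y_k(y)$ be $p^{-k}$ if, for each $j\leq k$, the map $U_j(y_{j-1}+\cdot)-by_{j-1}$ satisfies $G$, and let it be $0$ otherwise. Then $\E Y_k(y)=1$.

For $y\neq y'$ put $v_j=y_j'-y_j$ and $Z_j=Y_j(y)Y_j(y')$, and let $\sigma$ be the first $j$ with $|v_j|>R$. By \eqref{invdrift}, and because $\mathcal V$ is bounded below on $B(0,R)$,
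\[
\E(Z_j;\sigma>j)\leq Cb^{-tj}|v_0|^{-u}.
\]
Since $Z_j\leq p^{-2}Z_{j-1}$, the same bound holds for $\E(Z_j;\sigma=j)$ when $j\geq1$.

As long as the weights do not vanish, $|v_{j+1}|\geq b|v_j|-2R$, and so $|v_j|\geq b^{j-\sigma}R/3$ for $j\geq\sigma$. By (A2) for $\Phi^{-1}$, the levels after $\sigma$ therefore multiply the expectation by at most a constant. Moreover $|f_k^{-1}(y)-f_k^{-1}(y')|\geq b^{-\sigma}/3$ when $\sigma\leq k$ and $Z_k\neq0$. Summing over the values of $\sigma$,
\[
\E\Big(Z_k\big(1+\max\{b^{-k},|f_k^{-1}(y)-f_k^{-1}(y')|\}^{-t'}\big)\Big)\leq C\big(1+|y-y'|^{-u}\big).
\]
Write $\mathcal I(\nu)=\iint(1+|y-y'|^{-u})\,d\nu\,d\nu$. By Lemma \ref{lem:energy}, for every probability measure $\nu$ on any compact set $F'$,
\begin{equation}\label{uniform}
\P\big(\hdd f^{-1}(F')\geq t'\big)\geq c/\mathcal I(\nu).
\end{equation}

\emph{Zero-one argument.} Choose a compact $F'\subset F$ carrying $\nu$ with $\mathcal I(\nu)<\infty$. Let $F_k$ be the closed set of $y\in F'$ such that $|y_k'-y_k|\geq2|y'-y|$ for all $y'$. Applying \eqref{expand} with $r=0$ to $k$ grouped scales gives $\E\nu(F'\setminus F_k)\leq Cb^{-\eta k}$. So almost surely $\nu(F_k)\geq\frac12$ for large $k$.

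The image of the normalised restriction of $\nu$ to $F_k$ under $y\mapsto y_k$ then has $\mathcal I$-value at most $4\mathcal I(\nu)$. Applying \eqref{uniform} to the rescaled map $f^{[k]}$, we find that
\[
\P\big(\hdd f^{-1}(F')\geq t'\mid\Phi_1,\dots,\Phi_k\big)\geq c/(4\mathcal I(\nu))
\]
for all large $k$. By L\'evy's zero-one law, $\hdd f^{-1}(F')\geq t'$ almost surely. Finally let $t'\nearrow t^*$ and $u\nearrow\hdd F$.
\end{proof}

\subsection{Box dimension of images of arbitrary sets}

In this section $\Phi$ is bounded, $W$ is isotropic and $E$ is bounded. Fix a small $\e>0$, and then an integer $N$ that is large in terms of $\e$. Let $\Delta$ be large, let $\delta=b^{-\Delta}$, and let $K$ be the least multiple of $N$ with $K\geq\Delta/a$. Constants $C$ do not depend on $\e,N,\Delta$, while constants $C'$ may depend on $\e$ and $N$. Inequalities between vectors are coordinatewise.

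We shall show that $|\log_bN_\delta(f(E))-D_\Delta(E)|\leq C\sqrt\e\,K$ outside an event of probability at most $C'e^{-\Delta/C'}$. Theorem \ref{thm:box} then follows from the Borel--Cantelli lemma, on letting $\e\to0$.

\emph{Trimming a profile.} The vector $\xi$ is bounded and $\xi_\ell\leq-a\ell$, so the same is true of every $\lambda$ with $I(\lambda)<\infty$. We only consider profiles made of such vectors, for which $G_k=0$ when $k\geq K$. With $\bar\lambda=\E\xi$ we have $I(\bar\lambda)=0$, and $I(\lambda)\geq|\lambda-\bar\lambda|^2/C$ by Hoeffding's lemma.

Put $u=(n+3)\e K$. Given a profile, let $k_1$ be the least multiple of $N$ with $I_{k_1}\geq u$, or let $k_1=K$ if there is none below $K$. The \emph{trimmed} profile, marked by tildes, is obtained by replacing $\lambda^j$ by $\bar\lambda$ for $j\leq k_1$ and for $j>K$. Then $\tilde I_k=0$ for $k\leq k_1$, and $\tilde I_k\leq I_k$ always. Moreover
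\begin{equation}\label{trim}
\begin{gathered}
\tilde I_k\leq I_k-u\quad\text{if } k_1<K\text{ and }k_1\leq k\leq K,\\
|\tilde G_k-G_k|\leq C\sqrt\e\,K\quad\text{for }k\leq K.
\end{gathered}
\end{equation}
The last bound holds because $\sum_{j\leq k_1}|\lambda^j-\bar\lambda|\leq C\sqrt{uK}+CN$, by the Cauchy--Schwarz inequality.

\emph{Blocks.} Let $x_j=b^jf^{[j]}(x)$ as before, and put
\[
\bT_i=T_{(i-1)N+1}\circ\dots\circ T_{iN},\qquad \bS_i(x)=D\bT_i(x_{iN}).
\]
For fixed $x$ the $\bS_i(x)$ are independent copies of $\bS=S_1\cdots S_N$.

We have $|x_j-b^jx|\leq C$, and each $T_j$ contracts by $b^{-a}$. So $|x-y|\leq Cb^{-k}$ implies $|x_j-y_j|\leq Cb^{-a(k-j)}$ for $j\leq k$. Hence there is $k_2\leq C'$ such that, for $iN\leq k-k_2$,
\begin{equation}\label{lin}
\|D\bT_i-\bS_i(x)\|\leq\tfrac12\alpha_n(\bS_i(x))
\end{equation}
on a ball containing all these points $y_{iN}$. In the other direction, since $\Phi^{-1}$ is Lipschitz,
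\begin{equation}\label{sep}
|x-y|\geq b^{-l-1}\quad\Longrightarrow\quad|x_j-y_j|\geq b^{j-l}/C'\quad\text{for }j\geq l-k_2-N.
\end{equation}

Let $\mathcal T$ be the set of $\tau\in\e\Z^n$ with $|\tau|\leq C$, for a sufficiently large $C$, and let
\[
\pi(\tau)=\P\big(\varphi^\ell(\bS)\geq b^{N\tau_\ell}\text{ for }\ell=1,\dots,n\big).
\]

\begin{lem}\label{lem:cramer}
For large $N$ the following hold.

{\rm(a)} If $I(\lambda)<\infty$, there is $\tau\in\mathcal T$ with $\tau\geq\lambda-\e$ and $\pi(\tau)\geq b^{-N(I(\lambda)+\e)}$.

{\rm(b)} If $\pi(\tau)>0$, there is $\lambda(\tau)\geq\tau-\e$ with $\pi(\tau)\leq b^{-N(I(\lambda(\tau))-\e)}$.
\end{lem}

\begin{proof}
Let $\bar\xi$ be the mean of $N$ independent copies of $\xi$. By Lemma \ref{lem:linear}(c),
\[
\P(\bar\xi\geq\tau)\leq\pi(\tau)\leq2\P(\bar\xi\geq\tau-\e).
\]
For (a), apply the lower bound in Cram\'er's theorem to the finitely many open orthants $\{\lambda>\tau\}$. For (b), use the bound $\P(\bar\xi\in A)\leq b^{-N\inf_AI}$, valid for compact convex $A$ and every $N$. See \cite[Section 2.2]{DZ} for both.
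\end{proof}

\subsubsection{Upper bound for $N_\delta(f(E))$}

The \emph{type} of $x$ is the sequence $(\tau^i)_{i\leq K/N}$ in $\mathcal T$ defined by
\[
\e\leq N^{-1}\log_b\varphi^\ell(\bS_i(x))-\tau^i_\ell<2\e.
\]
There are at most $b^{\e K}$ types. By continuity and the density of the rational points, almost surely only types with all $\pi(\tau^i)>0$ occur. To such a type we attach the profile that equals $\lambda(\tau^i)$ throughout the $i$th block of levels.

Let $Q\in\mathcal D_k$, with $k\leq K$, contain a point $x$ of a given type. By \eqref{lin}, the centre $z$ of $Q$ satisfies $\varphi^\ell(\bS_i(z))\geq b^{N\tau^i_\ell}$ for all $\ell$ and all $i$ with $iN\leq k-k_2$. Call $Q$ \emph{marked} for this type if these inequalities hold. By Lemma \ref{lem:cramer}(b),
\begin{equation}\label{marked}
\P(Q\text{ is marked})\leq C'b^{-I_k+\e K}.
\end{equation}
We claim also that, when $Q$ contains such a point $x$,
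\begin{equation}\label{cube}
N_\delta(f(Q))\leq C'b^{G_k+C\e K}.
\end{equation}

To see this let $a_\ell=\prod_i\alpha_\ell(\bS_i(x))$, the product being over $iN\leq k-k_2$. We apply Lemma \ref{lem:linear}(a) to these blocks in turn, starting from a set of bounded diameter and using \eqref{lin}. If $a_{\ell+1}\leq\delta\leq a_\ell$, use the ratio $\rho_i=\alpha_\ell(\bS_i(x))^{\theta}\alpha_{\ell+1}(\bS_i(x))^{1-\theta}$, with $\theta\in[0,1]$ chosen so that $\prod_i\rho_i=\delta$. If $\delta>a_1$, use $\rho_i=\alpha_1(\bS_i(x))$. If $\delta<a_n$, use $\rho_i=\alpha_n(\bS_i(x))$ and subdivide at the end. In every case
\[
N_\delta(f(Q))\leq C\cdot C^{K/N}\max_{0\leq\ell\leq n}\frac{a_1\cdots a_\ell}{\delta^{\ell}}.
\]
As $a_1\cdots a_\ell=\prod_i\varphi^\ell(\bS_i(x))$, this gives \eqref{cube}.

Put $D=D_\Delta(E)+C_1\sqrt\e\,K$, with $C_1$ a large constant. For a given type, assign to $Q\in\mathcal D_k$ the capacity
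\[
c(Q)=b^{-I_k}\min\{1,b^{G_k-D}\}.
\]
Then $E$ has a cover by cubes of levels at most $K$ with $\sum c(Q)\leq b^{-u}$. For if not, the max-flow min-cut theorem gives a finitely supported probability measure $\nu$ on $E$ with $\nu(Q)\leq b^uc(Q)$ for all such cubes. That is,
\[
H_\nu(k)\geq I_k-u,\qquad H_\nu(k)-I_k+G_k\geq D-u\qquad(k\leq K).
\]
By \eqref{trim}, the trimmed profile is admissible for $\nu$ and has value greater than $D_\Delta(E)$, a contradiction.

Fix such a cover for each type. Let $Z$ be the sum of $\min\{1,b^{G_k-D}\}$ over all types and all marked cubes in the corresponding covers. By \eqref{marked}, $\E Z\leq C'b^{2\e K-u}\leq C'b^{-\e K}$. If $Z<1$, every one of these marked cubes has $G_k<D$, and the sum of $b^{G_k}$ over them is less than $b^D$. By \eqref{cube}, $N_\delta(f(E))\leq C'b^{D+C\e K}$ on this event, as required.

\subsubsection{Lower bound for $N_\delta(f(E))$}

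Choose $\nu$ and an admissible profile with value at least $D_\Delta(E)-1$, and trim the profile. Write $H=H_\nu$.

For each block with $k_1<iN\leq K$, apply Lemma \ref{lem:cramer}(a) to the average of the profile over that block, obtaining $\tau^i$. Let $w_i(x)$ be the indicator that $\varphi^\ell(\bS_i(x))\geq b^{N\tau^i_\ell}$ for all $\ell$, and let $p_i=\pi(\tau^i)$. For $iN\leq k_1$ put $w_i=p_i=1$. By convexity of $I$,
\[
\prod_{iN\leq l}p_i^{-1}\leq b^{\tilde I_l+\e K}\qquad(l\leq K).
\]
Let $Y(x)=\prod_iw_i(x)/p_i$. Let $A(x)$ be the event that
\[
\prod_{j\leq i}\varphi^\ell(\bS_j(x))\geq b^{iN\bar\lambda_\ell-\e K}\qquad\text{for all }\ell\text{ and all }iN\leq k_1.
\]
It is independent of $Y(x)$. Since $\E\log_b\varphi^\ell(\bS)\geq N\bar\lambda_\ell$, Hoeffding's inequality gives $\P(A(x)^c)\leq C'e^{-\Delta/C'}$. We study the measure $\mu=\one_AY\nu$.

For $x,y\in E$ let $l=l(x,y)$ be the largest integer in $[0,K]$ with $|x-y|\leq b^{-l}$, or $0$ if there is none. The pairs with a given $l$ have $\nu\times\nu$ measure at most $Cb^{-H(l)}$. Given the finer levels, the mean of $p_i^{-2}w_i(x)w_i(y)$ is always at most $p_i^{-1}$. If $iN>l$, it is also at most $1+C'b^{-(iN-l)/C'}$, by \eqref{sep} and Lemma \ref{lem:closure}. Hence
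\begin{equation}\label{pair}
\E\big(Y(x)Y(y)\big)\leq C'b^{\tilde I_l+\e K},
\end{equation}
and the left side is at most $1+C'e^{-\Delta/C'}$ if $l\leq k_1-\e K$.

\emph{The mass of $\mu$.} If $k_1=K$ then $Y=1$. Otherwise \eqref{trim} gives $H(l)\geq\tilde I_l+u$ for $k_1\leq l\leq K$. Since $H(l)\geq H(k_1)-n(k_1-l)-C$ for $l\leq k_1$, we have
\[
H(l)\geq\tilde I_l+u-n\e K-C\qquad(k_1-\e K<l\leq K).
\]
With \eqref{pair}, this shows that $\int Y\,d\nu$, which has mean $1$, has variance at most $C'e^{-\Delta/C'}$. So $\mu(E)\geq\frac12$ outside an event of probability at most $C'e^{-\Delta/C'}$.

\emph{Pairs with close images.} We claim that
\begin{equation}\label{collide}
\E\big(\one_{A(x)}Y(x)Y(y);\ |f(x)-f(y)|\leq\delta\big)\leq C'b^{\tilde I_l-\tilde G_l+C\e K}.
\end{equation}
If $\tilde G_l=0$, and in particular if $l=K$, this follows from \eqref{pair}. Otherwise let $\ell\geq1$ attain the maximum in $\tilde G_l$, and put $s=\ell-\e$ and $v_j=y_j-x_j$.

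For $iN\leq l-k_2$, \eqref{lin} gives $|v_{(i-1)N}|\geq\frac12|\bS_i(x)v_{iN}|$. By Lemma \ref{lem:linear}(b), given the finer levels,
\[
\E\big(w_i(x)\,\varphi^s(\bS_i(x))\,|v_{(i-1)N}|^{-s}\big)\leq2^nc_s\,p_i\,|v_{iN}|^{-s}.
\]
We integrate over these blocks in increasing order of $i$, bounding $w_i(y)$ by $1$. We then use \eqref{sep}, and treat the remaining blocks as in \eqref{pair}. Since $c_s$ does not depend on $N$, we obtain
\[
\E\Big(Y(x)Y(y)\,|v_0|^{-s}\prod_{iN\leq l-k_2}\varphi^s(\bS_i(x))\Big)\leq C'b^{\tilde I_l+2\e K}.
\]
All singular values are at most $1$, so $\varphi^s\geq\varphi^\ell$. Hence, when $\one_{A(x)}Y(x)>0$, the product is at least $b^{\tilde G_l-\ell\Delta-2\e K}/C'$. As $\one\{|v_0|\leq\delta\}\leq b^{-s\Delta}|v_0|^{-s}$, this proves \eqref{collide}.

Summing \eqref{collide} over $l$ and using \eqref{trim},
\[
\E\,(\mu\times\mu)\{(x,y):|f(x)-f(y)|\leq\delta\}\leq b^{-D_\Delta(E)+C\sqrt\e K}.
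\]
By Markov's inequality, the same bound with a larger $C$ holds for the random quantity itself, outside an event of probability at most $b^{-\e K}$. By the Cauchy--Schwarz inequality, $N_\delta(f(E))$ is at least $\mu(E)^2$ divided by this quantity. This gives the lower bound and completes the proof of Theorem \ref{thm:box}.\qed

\begin{proof}[Proof of Corollary \ref{cor:packing}]
The upper bound follows from Theorem \ref{thm:box} and the countable stability of packing dimension.

Let $t$ be less than the infimum. Delete from $E$ every open ball $B$ for which $E\cap B$ is a countable union of sets with $\overline D\leq t$. The remaining set $E'$ is compact and non-empty, and $\overline D(E'\cap B)>t$ for every open ball $B$ that meets it. Applying Theorem \ref{thm:box} to rational balls, almost surely every non-empty relatively open subset of $f(E')$ has upper box dimension at least $t$. By Baire's theorem, $\pkd f(E')\geq t$.
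\end{proof}

\subsection{The log-normal generator}

\begin{proof}[Proof of Proposition \ref{prop:lognormal}]
The equation generates a flow of smooth diffeomorphisms \cite[Sections 4.5 and 4.6]{Ku}, whose law is invariant under translations and rotations. Along a trajectory, the first derivative, its inverse and the second derivative satisfy linear stochastic equations, and have moments of all orders uniformly in time. Sobolev embedding then gives (A1). It also gives moments of all orders for $\sup_{t\leq1}\sup_{|x|\leq1}|X_t(x)-x|$.

So, outside an event of probability $O(1/r)$, the flow started in a ball of radius $r$ stays in the doubled ball. It then agrees with the flow of the driving field cut off outside the tripled ball. For two distant balls the cut-off flows are independent, and (A2) follows.

The derivative $A_t$ along the trajectory of $0$ satisfies $dA=dB\,A$, where $B$ is a matrix Brownian motion. Isotropy of $\mathsf K$ gives
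\[
\E\big(B_{ik}(1)B_{jl}(1)\big)=\beta_N\delta_{ij}\delta_{kl}+\tfrac12(\beta_L-\beta_N)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
By the argument of Lemma \ref{lem:linear}(c), $(\log J_\ell(A_t))_\ell$ is a continuous process with stationary independent increments. It is therefore a Brownian motion with drift, and its coefficients can be computed at the identity.

Now $\log J_\ell(A)=\frac12\log\det(A^{\mathsf T}A)_{[\ell]}$, where $[\ell]$ denotes the leading $\ell\times\ell$ block. At the identity, It\^o's formula gives
\begin{align*}
d\log J_\ell&=\tr(dB)_{[\ell]}+\tfrac12\tr(dB^{\mathsf T}dB)_{[\ell]}-\tfrac14\tr\big((dB+dB^{\mathsf T})_{[\ell]}\big)^2\\
&=\sum_{i\leq\ell}(dB_{ii}+\chi_i\,dt),\qquad\text{where }\chi_i=\tfrac12\big(n\beta_N-i(\beta_L+\beta_N)\big).
\end{align*}
The $\chi_i$ are the Lyapunov exponents found in \cite{BH,LJ}. Thus the variables $\log(J_i(W)/J_{i-1}(W))$ are jointly Gaussian, with means $\chi_i$, variances $\beta_L$ and covariances $(\beta_L-\beta_N)/2$.

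In particular $\log\E|We_1|^q=q\chi_1+q^2\beta_L/2$. Taking $q=\sqrt{2n/\beta_L}$ gives the stated condition for (A3). For $s=m+\theta$ with $0\leq\theta<1$, formula \eqref{closed} gives
\begin{align*}
\log M(s)&=\sum_{i\leq m}\chi_i+\theta\chi_{m+1}+\frac{\beta_L+\beta_N}{4}(m+\theta^2)+\frac{\beta_L-\beta_N}{4}s^2\\
&=\frac{\beta_N}{2}s(n-s)-\frac{\beta_L+\beta_N}{2}\theta(1-\theta),
\end{align*}
which is \eqref{quadratic}.
\end{proof}

\end{document}
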